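# Forest hardening in the Peierls–Nabarro model: the yield stress and the effective law of motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlocal phase-field model of a dislocation among impenetrable obstacles. We determine its yield stress up to constant factors throughout the dilute regime. For Poisson obstacles of radius $R$ and intensity $\rho$ it is $\sqrt\rho\,\log^{3/2}(2+R)/\log^{1/2}(1/\rho)$, the law predicted by Bacon, Kocks and Scattergood in 1973. We also identify the sharp-interface limit of the gradient flows in the Garroni–Müller scaling, for general initial shapes, loads and obstacle distributions. It is the one-sided curvature flow $V=\min\{0,2\pi f-\kappa\}$.

## 1. Introduction

Let $\mathcal P\subset\mathbb R^2$ be locally finite and $K=\bigcup_{p\in\mathcal P}\overline{B_R(p)}$. In units of the core width, the slip $u$ solves

$$u_t=\mathcal N[u]+\sigma\ \text{ in }K^c,\qquad u=0\ \text{ on }K,\qquad \mathcal N[u]=Au-\frac{\sin 2\pi u}{2\pi}.\tag{1.1}$$

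Here $A=-(-\Delta)^{1/2}$ and $\sigma$ is the applied stress. This is the model of Koslowski, Cuitiño and Ortiz [KCO], in the form studied in [GM, DKW], with the classical sinusoidal potential. All initial data are uniformly continuous, vanish on $K$ and take values in $[0,1]$.

### Previous results

Garroni and Müller [GM] computed the $\Gamma$-limit of the energy. It suggests a yield stress linear in the obstacle density.

Dondl, Kurzke and Wojtowytsch [DKW] showed that the gradient flows do not converge to the gradient flow of that limit. They treated straight dislocations aligned with a perturbed square grid. They asked for the limit law for curved dislocations, for its dependence on the initial data, and for results on more general obstacle distributions. Without obstacles the limit is mean curvature flow [IS, PV].

Yield stresses have been studied rigorously in reduced models. For a curve with constant line tension among Poisson obstacles, Courte, Dondl and Ortiz [CDO] proved Taylor's scaling $\sqrt\rho$. Fischer and Ingmanns [FI] proved a stronger form of propagation, and homogenization, for that type of model. Pinning of graphs with fractional elasticity is proved in [DST].

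These models omit the dependence of line tension on scale. Bacon, Kocks and Scattergood [BKS] predicted its effect from simulations and Friedel's statistical argument [F]. I know of no earlier proof of their prediction.

### New results

Call $\sigma\ge0$ *pinning* if $\bigcup_{t\ge0}\{u(t,\cdot)\ge1/2\}$ is bounded for every compactly supported datum. The *yield stress* $\sigma_c$ is the supremum of the pinning stresses.

**Theorem A.** *Fix $R_0>0$. There are $c,C>0$ such that the following holds whenever $R\ge R_0$ and $\rho(1+R)^2\le c$. Put*

$$\sigma_*=\begin{cases}\sqrt\rho\;\dfrac{\log^{3/2}(2+R)}{\log^{1/2}(1/\rho)}&\text{if $\mathcal P$ is Poisson of intensity }\rho,\\[3mm] \sqrt\rho\,\log(2+R)&\text{if }\mathcal P=\rho^{-1/2}\mathbb Z^2.\end{cases}$$

*Then $c\sigma_*\le\sigma_c\le C\sigma_*$, almost surely in the Poisson case. For $\sigma\ge C\sigma_*$, some compactly supported datum invades a set of positive density.*

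Next consider the macroscopic problem of [DKW] on the torus, with $R$ fixed:

$$\varepsilon\,\partial_tu_\varepsilon=\frac1{|\log\varepsilon|}\Big(Au_\varepsilon-\frac{\sin2\pi u_\varepsilon}{2\pi\varepsilon}\Big)+f(t,x),\qquad u_\varepsilon=0\ \text{ on }\bigcup_{p\in\mathcal P_\varepsilon}\overline{B_{R\varepsilon}(p)}.\tag{1.2}$$

The load $f$ is bounded and Lipschitz. We assume:

- **(H1)** Every disc of radius $|\log\varepsilon|^{-4}$ contains a point of $\mathcal P_\varepsilon$.
- **(H2)** Every disc of radius $\varepsilon^{1/2}$ contains at most $\varepsilon^{-1/100}$ points.
- **(H3)** For some $n_0$ and $\omega_\varepsilon\to\infty$, every disc of radius $\omega_\varepsilon\varepsilon$ contains at most $n_0$ points.

These conditions follow from the Garroni–Müller hypotheses as stated in [DKW, Theorem 2.1]. They also hold, with probability tending to one, for $N_\varepsilon\asymp|\log\varepsilon|/\varepsilon$ independent uniform points.

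For $\varphi_0\in C(\mathbb T^2)$, let $\varphi$ be the viscosity solution of

$$\varphi_t=|\nabla\varphi|\min\Big\{0,\ 2\pi f+\operatorname{div}\frac{\nabla\varphi}{|\nabla\varphi|}\Big\},\qquad\varphi(0)=\varphi_0.\tag{1.3}$$

Thus $\{\varphi>0\}$ moves with outward velocity $V=\min\{0,2\pi f-\kappa\}$.

**Theorem B.** *Assume (H1)–(H3). Suppose that, locally uniformly, $u_\varepsilon(0)\to0$ in $\{\varphi_0<0\}$ and*
$$u_\varepsilon(0,x)\ge1-o(1)-C_0\big(\varepsilon/\operatorname{dist}(x,\mathcal P_\varepsilon)\big)^3\quad\text{in }\{\varphi_0>0\}.$$
*Then $u_\varepsilon\to0$ locally uniformly in $\{\varphi<0\}$. Moreover $u_\varepsilon(t_\varepsilon,x_\varepsilon)\to1$ whenever $(t_\varepsilon,x_\varepsilon)$ tends to a point of $\{\varphi>0\}$ and $\operatorname{dist}(x_\varepsilon,\mathcal P_\varepsilon)/\varepsilon\to\infty$.*

In particular, $u_\varepsilon\to\chi_{\{\varphi>0\}}$ in $L^1_{\rm loc}$ if $\{\varphi=0\}$ is a null set. The result holds for all time, past singularities, and needs no condition on the initial energy or transition profile.

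Theorem B answers the three questions of [DKW] for this model. It also shows that the depinning at a finite load conjectured in [DKW, Figure 2] does not occur. At their obstacle density, Theorem A places the threshold at $f\asymp(\varepsilon|\log\varepsilon|)^{-1/2}$ for a grid and at $f\asymp\varepsilon^{-1/2}/|\log\varepsilon|$ for Poisson obstacles.

The proofs use the sinusoidal potential and the isotropic kernel. I do not treat other potentials or find the sharp constants in Theorem A.

**Conventions.** We use the standard theory of (1.1). Solutions exist, are continuous, are classical off $K$ for $t>0$ (see [FR]), and obey comparison. For small constant $\sigma$, a solution starting from a stationary subsolution increases to a stationary solution, which is lower semicontinuous and classical off $K$.

We write $\langle z\rangle=(1+|z|^2)^{1/2}$. The notation $a\ll b$ means that our choice of parameters makes $a/b$ as small as needed.

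## 2. Barriers from the Poisson kernel

Set
$$P(z)=\frac{1}{2\pi\langle z\rangle^3},\qquad Q(z)=\frac{3}{2\pi\langle z\rangle^5},\qquad G(s)=s-\frac{\sin2\pi s}{2\pi}.$$
Both kernels have mass one. Since $P$ is the Poisson kernel at height one, $AP=P-Q$. Hence
$$\mathcal N[P*\mu]=G(P*\mu)-Q*\mu.\tag{2.1}$$
Note that $G'(s)=2\sin^2\pi s$ and that $|G(s)-j|\le C|s-j|^3$ for $j\in\mathbb Z$.

For a set $E$ with piecewise smooth boundary, let $U_E=P*\chi_E$. Let $\xi$ be the signed distance to $\partial E$, positive inside. Then $|U_E-\chi_E|\le\langle\xi\rangle^{-1}$. With $\Phi_E(x,\lambda)=G(U_E(x)+\lambda)-Q*\chi_E(x)$, we have
$$\mathcal N[U_E+P*g]=\Phi_E(\cdot,P*g)-Q*g.\tag{2.2}$$

For a half-plane $\Pi$, the function $U_\Pi=\phi(\xi):=\frac12+\frac1\pi\arctan\xi$ is Peierls' solution of $\mathcal N=0$, and $G'(\phi(\xi))=2\langle\xi\rangle^{-2}$. So for any $\Pi$, with $\xi$ the signed distance from $x$ to $\partial\Pi$,
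$$\Phi_E(x,\lambda)=G(\phi(\xi)+p+\lambda)-G(\phi(\xi))-q,\tag{2.3}$$
where $p=P*(\chi_E-\chi_\Pi)(x)$ and $q=Q*(\chi_E-\chi_\Pi)(x)$.

Now let $y\in\partial E$ be nearest to $x$. Take $\Pi$ with $y\in\partial\Pi$ and with the same signed distance at $x$ as $E$. If $x=y$, take a one-sided tangent half-plane. Define the *self-stress* and an error term by
$$S(y)=U_E(y)-\tfrac12,\qquad e(y)=\int_{E\triangle\Pi}\langle z-y\rangle^{-4}dz.$$

**Lemma 1.** *Let $\bar p=P*\chi_{E\triangle\Pi}(x)$, so that $\bar p\le\langle\xi\rangle^{-1}$. Then*

*(a) $\Phi_E(x,\lambda)=2\langle\xi\rangle^{-2}(S(y)+\lambda)+O(e(y)+\lambda^2)$;*

*(b) $|\Phi_E(x,\lambda)|\le C\langle\xi\rangle^{-2}(\bar p+|\lambda|)+C|\lambda|^3$.*

*Proof.* On $E\triangle\Pi$ we have $|z-x|\ge|\xi|$, hence $|z-y|\le2|z-x|$. This gives $|q|\le Ce$ and, by the mean value theorem, $|p-S|\le C|\xi|e$. Splitting the integral at $|z-y|=t\ge1$ gives $|p|\le C(te+1/t)$, so $p^2\le Ce$. Taylor's formula in (2.3) now gives (a).

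For (b), use $|q|\le3\langle\xi\rangle^{-2}\bar p$ and $G'(\phi(\xi)+s)\le C(\langle\xi\rangle^{-2}+s^2)$. ∎

For a disc of radius $a\ge2$, polar coordinates at $y$ give
$$S=-\frac{\log a+O(1)}{2\pi a},\qquad e\le \frac Ca.\tag{2.4}$$
For $E=\{x_2<h(x_1)\}$ and $y=(s_0,h(s_0))$, put $D_h(s)=h(s_0+s)-h(s_0)-h'(s_0)s$. Then
$$2\pi S=\int_{\mathbb R}\int_0^1\frac{D_h(s)\,dt\,ds}{\big(1+s^2+(h'(s_0)s+tD_h(s))^2\big)^{3/2}},\qquad e\le\int\frac{|D_h|}{\langle s\rangle^{4}}\,ds.\tag{2.5}$$

Near an obstacle, a dislocation has a corner whose slope decays like $1/\log r$. Let $\alpha>0$, let $r_0$ be large, and put $\ell_0=\log r_0$. For $s\ge0$ write $r=r_0+s$ and $\ell=\log r$, and define
$$m_\pm(s)=\alpha\,\frac{\ell\pm\ell_0}{\ell^2},\qquad h_\pm(x_1)=\int_0^{|x_1|}m_\pm,\qquad k(r)=\frac{\alpha}{r\log^2r}.$$

**Lemma 2.** *Let $D=D_{h_\pm}$ be taken at $s_0$, with $|s_0|\ge100r_0$ in the case of $h_+$. Put $r=r_0+|s_0|$, $\ell=\log r$ and $k=k(r)$. Then*
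$$|h_\pm'(s_0)|+|D(s)/s|\le C\alpha/\ell,\qquad\int\frac{|D|}{\langle s\rangle^{3}}\le Ck\ell,\qquad\int\frac{|D|}{\langle s\rangle^{4}}\le Ck.$$
*For $1\le\beta\le2$,*
$$\mp\int D(s)(1+\beta s^2)^{-3/2}ds\ge c\,\ell_0k.$$

*Proof.* Take $s_0\ge0$ and write $m=m_\pm$. We have $0\le m\le2\alpha/\ell$, $|m'|\le3k$ and $|m''|\le Ck/r$. For $|s|\le r/4$,
$$D(s)=\tfrac12m'(s_0)s^2+O(k|s|^3/r).$$
For $h_-$ this holds across the origin, because $m_-(0)=0$. The average of $1/\log(r_0+|\cdot|)$ over an interval of length at least $r/4$ is $O(1/\ell)$. The three upper bounds follow.

The range $|s|\le r/4$ contributes $\beta^{-3/2}m'(s_0)\ell+O(k)$ to the last integral. For $t\ge0$ and $\ell'=\log(r_0+t)$,
$$|m(t)-m(s_0)|\le3\alpha\Big|\frac1\ell-\frac1{\ell'}\Big|\le3kr\,|\ell-\ell'|\,(1+|\ell-\ell'|).$$
So for $|s|\ge r/4$, replacing $h_\pm$ by the cone $m(s_0)|\cdot|$ changes $D$ by $O(kr^{1/2}|s|^{3/2})$ and the integral by $O(k)$.

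If $s_0\ge r_0$, the cone contributes $\beta^{-3/2}m(s_0)/s_0+O(k)$. For $h_-$ we have $m/s_0=m/r+O(k)$. For $h_+$ we have $m/s_0\le m/r+k\ell_0/4$. If $s_0<r_0$, then $m_-(s_0)=O(kr)$, and both the cone's contribution and $m/r$ are $O(k)$.

The claim now follows from the identity $m/r+m'\ell=(m\ell)'=\mp\ell_0k$. ∎

The weight $\tilde k(x)=k(r_0+|x|)$ satisfies
$$P*\tilde k\le C\tilde k,\qquad Q*\tilde k\ge c\tilde k.\tag{2.6}$$
Indeed, with $\varrho=r_0+|x|$, it varies by a bounded factor on $B_{\varrho/2}(x)$, and the rest of the plane contributes $O(\alpha\varrho^{-2})$.

## 3. Filling the holes

A dislocation that passes an obstacle leaves a hole in the slipped region. The next lemma fills these holes, at the price of a stress that acts only in the core of a front.

**Lemma 3.** *There are absolute constants $a_*,M_0,C_1$ with the following property. For $a\ge a_*$ put*
$$g_a=C_1a^{-1}\langle x/a\rangle^{-3},\qquad\zeta_a=U_{B_a}+P*g_a.$$
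*Then $\zeta_a>1$ on $\overline{B_{a/2}}$ and $\zeta_a\ge ca^2(a+|x|)^{-3}$ everywhere. For $|x|\ge2a$ we have $\zeta_a\le Ca^2|x|^{-3}$.*

*Suppose the discs $B(q_j,M_0a_j)$ are disjoint, with $a_*\le a_j\le a$. Put $\zeta=\sum_j\zeta_{a_j}(\cdot-q_j)$ and $\gamma=1/(4\pi a)$. Then $\zeta\le2$, and wherever $\mathcal N[u]$ is defined,*
$$\mathcal N[u+\zeta]\le\mathcal N[u]+2\zeta\,\mathbf 1_{\{\operatorname{dist}(u+\zeta,\mathbb Z)>\gamma\}}.\tag{3.1}$$

*Proof.* Both $P*g_a$ and $Q*g_a$ are comparable to $g_a$. This gives the bounds on $\zeta_a$ for large $C_1$. Take $C_1$ large and then $a_*$ large. By (2.2), (2.4) and Lemma 1(a), $\mathcal N[\zeta_a]\le-2/a$ on $B_{2a}$.

Let $x\in B(q_j,2a_j)$. For $i\ne j$,
$$\zeta_{a_i}(x-q_i)\le CM_0^{-2}\int_{B(q_i,M_0a_i)}|x-z|^{-3}dz.$$
For large $M_0$ these terms sum to at most $1/(2a_j)$. Since $G'\le2$, (2.1) gives $\mathcal N[\zeta](x)\le-1/a_j$.

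Outside all the discs $B(q_j,2a_j)$, the same comparison with integrals over $B(q_i,a_i)$ gives $\zeta\le C/a_*$. There $\mathcal N[\zeta]\le C\zeta^3-c\zeta$. Thus $\mathcal N[\zeta]\le-\zeta/(2a)$ everywhere. Finally,
$$\mathcal N[u+\zeta]=\mathcal N[u]+\mathcal N[\zeta]+\tfrac2\pi\sin(\pi u)\sin(\pi\zeta)\sin\pi(u+\zeta),$$
and the last term is at most $2\zeta|\sin\pi(u+\zeta)|$. ∎

Let $u\ge-\gamma$ solve (1.1) and put $w=u+\zeta$. A barrier $v<1$ cannot touch $w$ on an obstacle covered by some $\overline{B(q_j,a_j/2)}$. At a first contact from below off $K$,
$$v_t\ge\mathcal N[v]+\sigma-2\zeta\,\mathbf 1_{\{\gamma<v<1-\gamma\}}.\tag{3.2}$$

Suppose $v=U_E+P*g$, with $g\le\tau\le\gamma/2$ and $w\ge-\tau$. Call a contact point $x$ *passive* if $w(x)\ge1-\tau$ or $\operatorname{dist}(x,E)\ge1/\tau$. At a passive contact the last term of (3.2) vanishes, and (2.1) gives
$$\mathcal N[v]\ge-C\tau^3-Q*g.\tag{3.3}$$
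In the first case this uses $G(v)\ge1-C\tau^3$. In the second it uses $G(v)\ge-C\tau^3$ and $Q*\chi_E\le\tau^3$.

## 4. Pinning

**Proposition 4.** *Let $R\ge R_0$. There is $\alpha\asymp\log(2+R)$ such that the following holds, with constants depending only on $R_0$. Let*
$$L\ge C(1+R),\qquad\theta=\alpha/\log L,\qquad\sigma_0=c_2\alpha/L.$$
*Suppose $p_i=(a_i,b_i)\in\mathcal P$, $i\in\mathbb Z$, satisfy $L\le a_{i+1}-a_i\le3L$. Suppose the slopes $\nu_i$ of their piecewise linear interpolant $l$ satisfy $|\nu_i|\le1$ and $|\nu_i-\nu_{i-1}|\le\theta/2$.*

*Then there are $E=\{x_2<h(x_1)\}$ with $|h-l|\le CL$, and a bounded smooth $v$, such that*
$$U_E+\sigma_0\le v\le C\sigma_0+\frac C{\operatorname{dist}(\cdot,E)},\qquad\mathcal N[v\chi_{K^c}]\le-\frac{\sigma_0}2\ \text{ on }K^c.$$

*Proof.* Take $r_0=\max(r_*,\sqrt R)$ and $\alpha=c_1\ell_0$. The constants are chosen in this order: $C_2$ large (it appears below), $r_*$ large, $c_2$ and $c_1$ small, $L$ large.

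**The curve.** Put $L_i=a_{i+1}-a_i$, $k_0=\theta/(10L)$ and $d(s)=\min_j|s-a_j|$. On $[a_i,a_{i+1}]$ define
$$h=l+h_+(d)-m_+(L_i/2)\,d+\tfrac12k_0\,d\,(L_i-d).$$
This curve passes through the vertices $p_i$ and is $C^{1,1}$ between them.

Let $d(s_0)=|s_0-a_i|\ge100r_0$, and define $r,\ell,k$ as in Lemma 2 with $r=r_0+d(s_0)$. Write $h=h_+(\cdot-a_i)+\eta$. The jump of $\eta'$ at $a_i$ is $O(\theta)$, and it is at most $0.5\theta-1.8\theta+0.3\theta<0$. Since $k(L)\ll k_0$, we have $\eta''\le-k_0/2$ within distance $L/4$ of $s_0$.

We evaluate (2.5).

- For $|s|\le L/4$ the kernel is $(1+\beta s^2)^{-3/2}(1+O(\alpha/\ell))$, with $\beta=1+\nu_i^2$. By Lemma 2, $h_+$ contributes in total at most $-c\ell_0k+C\alpha k+C\alpha/(\ell L)$. The last term is $O(k+\theta/L)$, as one sees by separating $r\le\sqrt L$ from $r>\sqrt L$.
- On $|s|\le L/4$, $\eta$ contributes at most $-ck_0\log L\le-c\alpha/L$.
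- On $|s|>L/4$ we have $|D_\eta|\le C\min(|s|,\theta s^2/L)$. This contributes at most $C\theta L^{-1}\log(2/\theta)\ll\alpha/L$.

Also $|D_\eta|\le C\theta s^2/L+C\theta|s|\mathbf 1_{\{|s|\ge r/2\}}$. Hence
$$S\le-c(\ell_0k+\alpha/L),\qquad e\le C(k+\theta/L).\tag{4.1}$$

**The barrier.** Let
$$\varrho=r_0+\min_i|x-p_i|,\qquad g=C_2k(\varrho)+\sigma_0,\qquad v=U_E+P*g.$$
On $B_{L/4}(x)$, the weight $k(\varrho)$ exceeds the weight of the vertex nearest to $x$ by at most $Ck(L)$. Its average over any square of side $L$ is $O(k(L))$, and $k(L)\ll\sigma_0$. So (2.6) gives $P*g\le Cg$ and $Q*g\ge cC_2k(\varrho)+\sigma_0$. The stated bounds on $v$ follow. Off $K$,
$$\mathcal N[v\chi_{K^c}](x)=\Phi_E(x,P*g)-Q*g-\frac1{2\pi}\int_K\frac{v(z)}{|x-z|^3}\,dz.$$
We show that the right side is at most $-\sigma_0/2$.

*Case 1: $\varrho\ge1000r_0$ and $|\xi|\le\varrho/4$.* Then (4.1) holds at the nearest boundary point, with $r\asymp\varrho$. Thus $S+P*g\le0$. Lemma 1(a) gives $\Phi_E\le C(k(\varrho)+\theta/L+g^2)\le\frac12Q*g$.

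In the other two cases we use $\bar p\le C(c_1+1/L)\le Cc_1$. This holds because the slope of $h$ varies by $O(c_1)$ over distances $L$.

*Case 2: $|\xi|>\varrho/4$.* Lemma 1(b) gives $\Phi_E\le C\varrho^{-2}(c_1+g)+Cg^3\le\frac12Q*g$.

*Case 3: $\varrho<1000r_0$.* As $x\notin K$, we have $R<1000r_0$. So $R$ and $r_0$ are bounded independently of $c_1$. The integral over $K$ is then at least $c(R_0)$, while $\Phi_E\le Cc_1$ by Lemma 1(b). We choose $c_1$ small. ∎

**Proof of the lower bound in Theorem A.** For the lattice, take a row of obstacles and $L=\rho^{-1/2}$.

For Poisson obstacles we use Lipschitz percolation, as in [DDS]. By [DDGHS], if sites of $\mathbb Z^2$ are independently open with probability close to one, then almost surely there is $J:\mathbb Z\to\mathbb N$ with $|J(i+1)-J(i)|\le1$ and every $(i,J(i))$ open. Call $(i,j)$ open if
$$[2iL,(2i+1)L]\times[j\theta L/8,(j+1)\theta L/8]$$
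meets $\mathcal P$. The choice $L=C(\log(1/\rho)/(\alpha\rho))^{1/2}$ makes this probable enough. We obtain vertices with $|\nu_i|\le\theta/4$ above any prescribed height.

In both cases $\sigma_0\asymp\sigma_*$. If the vertices are high enough, then $v>1$ on the support of the datum. For $\sigma<\sigma_0/2$, comparison gives $u\le v\chi_{K^c}$ for all time. (Contact with $v$ cannot occur on $K$, where $u=0<v$.) So $\{u\ge1/2\}$ stays in a set $\{x_2\le|x_1|/2+\text{const}\}$. Repeating this in the four coordinate directions confines it to a bounded set. ∎

## 5. Depinning

In this section $u\ge0$ is a stationary solution and $\sigma\ge0$. We use the sliding method. Consider a continuous family of barriers, all negative outside a fixed compact set. If the first lies below $w$ and no member can touch $w$ from below, then all lie below $w$. To place the first one below $w$, we subtract a constant and decrease it from $1$ to $0$.

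### 5.1 The angle that breaks an obstacle

Suppose $\overline{B_R}$ is the only obstacle meeting $B_{r^{1.1}}$. For a unit vector $\mathbf e$, let
$$\Sigma(\mathbf e,\theta)=\{x:\ x\cdot\mathbf e<|x|\sin\theta\},$$
a sector of aperture $\pi+2\theta$. Say that $(\mathbf e,\theta,r)$ is *slipped* if $u\ge1-r^{-1/2}$ on $\Sigma(\mathbf e,\theta)\cap\{r\le|x|\le r^{1.1}\}$.

**Lemma 5.** *There are absolute constants $\theta_0,b_*>0$ with the following property. Let $b\ge\max(b_*,2R)$, $0<\theta\le\theta_0$ and $r^\theta\ge b$. If $(\mathbf e,\theta,r)$ is slipped, then:*

*(i) $u\ge1-|x|^{-3/4}$ on $\Sigma(\mathbf e,2\theta_0)\cap\{b^4\le|x|\le b^{16}\}$.*

*(ii) If also $u\ge1-|x|^{-3/4}$ on $\{b/2\le|x|\le b^3\}$, then $u+\zeta_b\ge1-C/r$ on $B_r$.*

*Proof.* **A global subsolution.** Take $\mathbf e=\mathbf e_2$, $r_0=b^2$ and $\alpha=c_0\ell_0$, with $c_0$ small. Let
$$E=\{x_2<h_-(x_1)\},\qquad\varrho=r_0+|x|,\qquad g=C_3k(\varrho).$$
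Lemma 2 and (2.5) give $S\ge c\ell_0k-C\alpha k\ge c\ell_0k/2$ and $e\le Ck$.

Choose $C_3$ large and then $b_*$ large. Lemma 1(a) for $|\xi|\le\varrho/4$, and Lemma 1(b) otherwise, give $\Phi_E(x,-P*g)\ge-Ck(\varrho)$ with $C$ independent of $C_3$. Therefore
$$\mathcal N[U_E-P*g]\ge k(\varrho)\quad\text{in }\mathbb R^2.\tag{5.1}$$

**Sliding.** Put $T=r^{1.05}$, $\tau=r^{-1/2}$ and $w=u+\zeta_b$. For $|t|\le3r$ set
$$v^t(x)=(U_{E\cap B_T}-P*g)(x-t\mathbf e_2)-1/T.$$
These barriers are negative outside $B_{r^{1.1}}$. Passive contacts are impossible by (3.2) and (3.3), since $\tau^3\ll1/T$.

From $r^\theta\ge b$ we get $\theta\ge1/\log r$ and
$$h_-(s)\le c_0\sqrt r+2\alpha|s|/\log r\le\theta(r+|s|)/2.$$
So a point outside $\Sigma(\mathbf e,\theta)$ lies at height at least $\theta|x|/4-t-r/2$ above the translated graph. For $t=-3r$, all such points and all points of $B_r$ are at height at least $r$. Every contact is then passive, so $v^{-3r}<w$.

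For general $t$, a nonpassive contact has $|x|\le20r/\theta$. There the truncation changes $\mathcal N$ by $O(1/T)$, which is negligible in (5.1). So (3.2) forces
$$\gamma<v^t(x)<1-\gamma,\qquad k(r_0+|x-t\mathbf e_2|)\le4\zeta_b(x).$$
Since $P*g+1/T\ll\gamma$, the first condition places $x$ within $Cb$ of the translated graph.

If $|x|\ge b^2/2$, it follows that $r_0+|x-t\mathbf e_2|\le C|x|$. The second condition then contradicts $\zeta_b\le Cb^2|x|^{-3}\le C|x|^{-2}$. Thus every contact lies in $B_{b^2/2}$, within $Cb$ of the graph, at a point where $w<1-\gamma$.

**Proof of (i).** There is no such point for $t\le-b^2$. Hence $u\ge v^{-b^2}-\zeta_b$. Since $m_-\ge c_0/10$ on $[b^3,b^{16}]$, we have $h_-(s)-b^2\ge c_0|s|/10-b^3$ for $|s|\le b^{16}$. With $\theta_0=c_0/40$, the points in (i) lie at depth at least $c|x|$ below the graph. So $u\ge1-C/|x|$ there, which suffices.

**Proof of (ii).** Slide $v=U_{B_{2b^2}}-\zeta_b-\lambda$ under $u$, with $\lambda$ decreasing from $1$ to $b^{-2}$. It is negative outside the given annulus. At a contact in the annulus, (2.1) gives
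$$\mathcal N[v]\ge G(v)-1+\lambda\ge-Cb^{-9/4}+b^{-2}>0,$$
which is impossible. So $w\ge1-2b^{-2}>1-\gamma$ on $B_{b^2}$. The family $v^t$ therefore slides up to $t=3r$, which gives (ii). ∎

**Proposition 6.** *Let $b_0=b_*(2+R)$ and $a=b_0^5$. Suppose $\theta\le\theta_0$, $\theta\log r\ge C\log(2+R)$, and $(\mathbf e,\theta,r)$ is slipped. Then $u+\zeta_a\ge1-C/r$ on $B_r$.*

*Proof.* Put $b_{j+1}=b_j^{1/\theta_0}$ and $J=\lceil\pi/\theta_0\rceil$. For large $C$ we have $r^\theta\ge b_J$. So conclusion (i) holds for $(\mathbf e,b_J)$.

Suppose (i) holds for $(\mathbf e',b_{j+1})$. Then $(\mathbf e'',\theta_0,b_{j+1}^4)$ is slipped for every $\mathbf e''$ within angle $\theta_0$ of $\mathbf e'$. So (i) holds for $(\mathbf e'',b_j)$.

After $J$ steps, (i) holds for $b_0$ in every direction. The annulus $\{b_0^4\le|x|\le b_0^{16}\}$ contains $\{a/2\le|x|\le a^3\}$. Apply (ii) with $b=a$. ∎

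### 5.2 Two rules for a stationary front

Let $N=\log(1/\rho)/\log(2+R)$. Assume for now that $N\ge N_0$, where $N_0$ is a large constant chosen last. With $c$ and $c'$ small, put
$$n=\lfloor cN\rfloor,\qquad\theta=\frac1{100n},\qquad L=\begin{cases}c'n^{3/2}\rho^{-1/2}&\text{(Poisson)},\\ c'n\rho^{-1/2}&\text{(lattice)},\end{cases}\qquad\sigma=C_4\frac{\log L}L.$$
Then $\sigma\asymp\sigma_*$, $n\le\log L$ and $a\le L^{0.01}$. The numerical hypotheses of Proposition 6 hold with $r=L^{0.85}$.

Call a centre *isolated* if no other centre lies within $L^{0.95}$ of it. Let $\zeta$ be the sum of $\zeta_a(\cdot-p)$ over isolated centres. Put
$$w=u+\zeta,\qquad Z=\{w\le1-L^{-1/2}\},\qquad\delta=L^{0.8}.$$
The set $Z$ is closed. An open disc of radius $L$ is *free* if it misses $Z$ and all centres within $10L$ of it are isolated.

**Lemma 7.** *(a) If $B$ is free and $y\in Z\cap\partial B$, then $\operatorname{dist}(y,\mathcal P)\le\delta$.*

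*(b) Let $B,B'$ be free, and let $y\in Z\cap\partial B$ and $y'\in Z\cap\partial B'$ lie within $\delta$ of the same centre $p$. Then the angle between the outer normals at $y$ and $y'$ is not in $[4\theta,3]$.*

*Proof.* (a) Suppose not. Take $y=0$, with outer normal $\mathbf e_2$. For $|t|\le L^{0.55}$, let $E_t$ be the disc of radius $L/2$ with top point $t\mathbf e_2$. Put $v^t=U_{E_t}-1/L$.

At $t=-L^{0.55}$ all contacts are passive with $\tau=L^{-1/2}$, so the sliding can start. By (2.4) and Lemma 1(a), $|\mathcal N[v^t]|\le\sigma/2$ for large $C_4$. So a contact $x$ must have $\zeta(x)\ge\sigma/4$ and $\gamma<w(x)<1-\gamma$.

Such an $x$ lies outside $B$ and within $Ca$ of $\partial E_t$. Hence $|x|\le CL^{0.775}$ and $\zeta(x)\le Ca^2\delta^{-3}\ll\sigma$. There is therefore no contact. The last barrier gives $w(0)\ge1-CL^{-0.55}$, contradicting $y\in Z$.

(b) Suppose not, take $p=0$, and let $\mathbf e$ bisect the normals. In the annulus $\{r\le|x|\le r^{1.1}\}$, each disc agrees with a half-plane through $0$ up to an angular error $O(L^{-0.05})\ll\theta$. So $B\cup B'$ covers $\Sigma(\mathbf e,\theta)$ in that annulus. As $\zeta\le Ca^2r^{-3}$ there, $(\mathbf e,\theta,r)$ is slipped. Proposition 6 gives $w(y)\ge1-C/r$, contradicting $y\in Z$. ∎

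### 5.3 Counting blocking chains

The next argument is a rigorous version of Friedel's statistics and of the circle-rolling picture used in simulations such as [FM].

Let $M=400$. The *block* at $z\in L\mathbb Z^2$ is $B(z,2ML)$. Fix a finite $1/M$-net of unit vectors $\mathbf e$. Each gives a *frame* with origin $z+ML\mathbf e$, vertical direction $\mathbf e$ and unit length $L$. In a frame, put $X=x_1$ and $Y=x_2+x_1^2/2$.

A *chain* is a sequence of distinct centres $p_0,\dots,p_n$ in the disc $B_{10}$ of the frame whose increments satisfy
$$l_j:=\Delta_jX+\frac1n\ge0,\qquad\Big|\Delta_jY-\frac jn\Delta_jX\Big|\le\frac{l_j}n.$$
Necessarily $\sum_jl_j\le21$. A block is *good* if all its centres are isolated and none of its frames contains a chain.

**Lemma 8.** *If the block at $z$ is good and $Z$ misses $B(z,ML)$, then $Z$ misses $B(z,(M+1)L)$.*

*Proof.* Otherwise, in some frame, $Z$ meets $\overline{B_2}$. In that frame $Z\cap\overline{B_{20}}\subset\{x_2\ge-1\}$. For $0\le j\le n$, let $y^j$ minimize
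$$x_2+\tfrac12(x_1-j/n)^2=Y-\tfrac jnX+\text{const}$$
over $Z\cap\overline{B_{20}}$. The minimum is at most $6.5$. Hence $|y^j_1-j/n|<4$ and $|y^j|<9$.

The unit disc tangent from below to the level parabola at $y^j$ lies under that parabola, so it is free. By Lemma 7(a), $y^j$ is within $\delta/L$ of a centre $p_j$.

If $p_i=p_j$ with $i\ne j$, the two tangent slopes differ by at least $1/n-2\delta/L\ge99\theta$. The angle between the normals then lies in $[99\theta/17,\,2\arctan4]$, contrary to Lemma 7(b). So the $p_j$ are distinct.

By minimality, the increments of the $y^j$ satisfy
$$\tfrac{j-1}n\,\Delta_jX\le\Delta_jY\le\tfrac jn\,\Delta_jX,$$
and in particular $\Delta_jX\ge0$. Since $\delta/L\ll n^{-2}$, the $p_j$ form a chain. This is a contradiction. ∎

**Proof of the upper bound in Theorem A.** In the Poisson case, a block contains a nonisolated centre with probability at most $C\rho^2L^{3.9}\le Cn^6L^{-0.1}$.

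The map $x\mapsto(X,Y)$ preserves area. So the expected number of chains in a block is at most
$$C(\rho L^2)^{n+1}\int_{l_j\ge0,\ \sum l_j\le21}\ \prod_{j=1}^n\frac{2l_j}n\,dl=C(\rho L^2)^{n+1}\Big(\frac2n\Big)^n\frac{21^{2n}}{(2n)!}\le C\rho L^2\Big(\frac{C\rho L^2}{n^3}\Big)^n.$$
For small $c'$ this is at most $Cn^3e^{-n}$.

Goodness has a fixed finite range of dependence, and its probability is as close to one as we wish when $N_0$ is large. By [LSS], such a field dominates supercritical independent site percolation. So the good sites contain an infinite cluster of positive density.

For the lattice, a chain has length at most $CL$ and at least $n\rho^{-1/2}$ in the original units. So every block is good when $c'$ is small.

Pick $z$ in the cluster. Its block contains $O(L^{0.1})$ centres. Hence there is a disc $B$ about $z$, with radius in $[(M+1)L,(M+2)L]$, whose boundary stays at distance at least $\delta$ from $\mathcal P$. By (3.1), the function $v=U_B-1/L-\zeta$ satisfies
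$$\mathcal N[v]\ge-C\log L/L-Ca^2\delta^{-3}\ge-\sigma.$$
It is negative on $K$ and outside the block. So $v_+$ is an admissible, compactly supported subsolution.

Let $u$ be the stationary limit of its evolution. Then $Z$ misses $B(z,ML)$. By Lemma 8, $Z$ misses $B(z',ML)$ for every $z'$ in the cluster. On these discs $u>1/2$, except within distance $2a$ of $\mathcal P$. This is invasion of a set of positive density. Larger stresses follow by comparison.

It remains to treat $N<N_0$. Take $L=c'\rho^{-1/2}$ with $c'$ small, so that again $\sigma=C_4\log L/L\asymp\sigma_*$. Diluteness gives $R\le L$. Set $\zeta=0$, and call a block good if it contains no centre. Good sites contain an infinite cluster of positive density in both models. The proof of Lemma 7(a) shows that the minimizer $y^0$ in Lemma 8 cannot exist. The rest of the argument is unchanged. ∎

## 6. Proof of Theorem B

### 6.1 Preliminaries

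Put $\bar\sigma=\varepsilon|\log\varepsilon|$. Lift (1.2) to the plane and use the *microscopic* variables $x/\varepsilon$ and $t/(\varepsilon\bar\sigma)$. This gives (1.1) with $\sigma=\bar\sigma f$. Comparison with constants gives $-C\bar\sigma\le u\le1+C\bar\sigma$.

Start with a hole of large fixed radius $a_0$ at each centre. Whenever two discs $B(q_j,M_0a_j)$ meet, replace the two holes by one of radius $6M_0\max(a_i,a_j)$, centred at either point. By (H3), no hole absorbs more than $n_0$ centres. So the final radii are bounded, and Lemma 3 applies with $\gamma$ independent of $\varepsilon$. For large $a_0$, the resulting $\zeta$ satisfies $\zeta\ge\min\{1,C_0\operatorname{dist}(\cdot,\mathcal P)^{-3}\}$. Also $\zeta\to0$ as the distance to $\mathcal P$ tends to infinity.

Let $w$ denote either of the following:

- $w^-=u+\zeta$, with $F=f$;
- $w^+=1-u$, with $F=-f$ and no holes.

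In both cases $w\ge-C\bar\sigma$, and (3.2) holds with $\sigma=\bar\sigma F$ for barriers $v<1$. Initially $w^\mp\ge1-o(1)$ locally uniformly in $\{\pm\varphi_0>0\}$. Set
$$\tau=\varepsilon^{0.34},\qquad\delta=\varepsilon^{-0.35},\qquad t_r=2|\log\varepsilon|.$$

**(R) Relaxation.** *There is a fixed $\tau_0>0$ with this property. If $w\ge1-\tau_0$ on a macroscopic disc at some time, then $w\ge1-C\bar\sigma$ on any smaller concentric disc between $t_r$ and $2t_r$ microscopic time units later.*

To see this, take
$$v=U_{B(t)}-\lambda(t),\qquad\lambda=2\tau_0e^{-t/2}+C_5\bar\sigma,$$
where $B(t)$ is an intermediate disc shrinking at microscopic speed $C_6$. Initially $v<w$. We have $v_t\le-cC_6\langle\xi\rangle^{-3}+\lambda/2$. Lemma 1(b) gives $\mathcal N[v]\ge\lambda-C(\langle\xi\rangle^{-3}+\lambda^3)$. If $\tau_0\le\gamma/8$, the last term of (3.2) is $O(\langle\xi\rangle^{-3})$. So contact is impossible for small $\tau_0$ and large $C_5,C_6$.

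**(N) No nucleation.** *If $w>1-\tau$ on $B_\delta(x)$ just before time $t$, then $w(t,x)>1-\tau$.*

Otherwise $w=1-\tau$ and $w_t\le0$ at $(t,x)$. But the equation and (3.1) give $w_t\ge\tau/2-C/\delta-C\bar\sigma>0$.

### 6.2 The velocity estimate

The next proposition shows in particular that the obstacles do not accelerate a retreating front. The idea of letting a barrier jump over obstacles comes from [DKW].

**Proposition 9.** *Fix $c_3>0$ and $V,\kappa,F_0$ with $V<2\pi F_0-\kappa$. If $w=w^-$, assume also $V<0$. Put $d=\varepsilon^{-1/2}$ and $\mathcal B=B_{c_3/\varepsilon}$, and let $-d/\bar\sigma\le t_*<0$.*

*Suppose that, after a rigid motion and a time shift, for $t_*-t_r\le t<0$ we have $F\ge F_0$ on $\mathcal B$ and*
$$w>1-\tau\quad\text{on }\ \mathcal B\cap\{x_2+\tfrac12\varepsilon\kappa x_1^2\le\bar\sigma Vt-o(d)\}.\tag{6.1}$$
*If $t_*>-d/\bar\sigma$, suppose also that $w>1-\tau$ on $[t_*-t_r,t_*]\times\mathcal B$. Then $w(0,0)>1-\tau$ for small $\varepsilon$.*

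*Proof.* Choose $V'>V$, $\kappa'>\kappa$ and $F'<F_0$ with $V'<2\pi F'-\kappa'$. If $w=w^-$, take $V'<0$. Put
$$Y=x_2+\tfrac12\varepsilon\kappa'x_1^2,\qquad\Delta=\varepsilon^{-0.36},\qquad H=\varepsilon^{-0.23}.$$
Call a level $y$ *clean at time $t$* if $w>1-\tau$ on $[t-t_r,t]\times(\mathcal B\cap\{Y\le y\})$.

All levels used below are $O(d)$. By (6.1), a point of $\mathcal B$ with $Y\le Cd$ and $w\le1-\tau$ lies in the *window*
$$\{|x_1|\le W,\ |x_2|\le C'd\},\qquad W=C'\varepsilon^{-3/4}.$$

For a level $y$, let $q^1,\dots,q^n$ be the hole centres in $B_{3W}\cap\{|Y-y|\le(|V'|+10)\Delta\}$.

**Claim.** *Suppose $y$ is clean at $t_1\ge t_*$ and $nH\le\Delta$. Then for $t_1\le t\le t_1+\Delta/\bar\sigma$ and $t<0$, the level $y+\bar\sigma V'(t-t_1)-C(\delta+nH)$ is clean at $t$.*

**Step 1: the claim implies the proposition.** If $t_*=-d/\bar\sigma$, start at the clean level $-Vd-o(d)$. Otherwise start at $(|V'|+1)d$. Apply the claim when $nH\le\Delta$. When $nH>\Delta$, lower the level by $\Delta$ without advancing time. Relative to motion at speed $\bar\sigma V'$, each step loses at most $C(\delta+nH)$.

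When there are holes, every step but the last lowers the level by at least $c\Delta$. So each hole is counted a bounded number of times. By (H2), at most $C\varepsilon^{-0.26}$ holes are involved. The total loss is at most
$$C(\delta d/\Delta+\varepsilon^{-0.26}H)=O(\varepsilon^{-0.49})=o(d).$$
So a level $cd>0$ is clean just before time $0$, and (N) gives the result.

**Step 2: the barrier for the claim.** Let $h=h_1+h_2$, where
$$h_1(s)=\frac1{H^2}\sum_i\sqrt{H^2+(s-q^i_1)^2},\qquad h_2(s)=-\frac{\varepsilon\kappa's^2}2-\frac1{H^2}\sum_i\sqrt{H^6+(s-q^i_1)^2}.$$
Then $-nH\le h+\varepsilon\kappa's^2/2\le0$. Since $nH^{-5}\le\Delta H^{-6}=o(\varepsilon)$,
$$h_1'=o(1),\qquad h_1''=\sum_i\big(H^2+(s-q_1^i)^2\big)^{-3/2},\qquad h_2''=-\varepsilon(\kappa'+o(1)).$$

Put $E_z=\{x_2<h(x_1)+z\}\cap\frac12\mathcal B$. Let $z(t)=y-\delta$ on $[t_1-t_r,t_1]$. Afterwards let $z$ move at speed $\bar\sigma V'$, jumping downward over the intervals $\{z:|q^i_2-h(q^i_1)-z|<H\}$. The jumps total at most $2nH$.

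Let $g=\bar\sigma F'$ on $B_{3W}$ and $g=-C_7\bar\sigma$ elsewhere, with $C_7$ large. Define
$$v=U_{E_{z(t)}}+P*g-\lambda(t),\qquad\lambda(t)=2\tau e^{-(t-t_1+t_r)/2}.$$
We have $v+\lambda<1$, because $U_{E_z}\le1-c/W$ on $B_{4W}$ and $P*g<0$ elsewhere. Outside $\mathcal B$ we have $v<w$.

The $1/\tau$-neighbourhood of $E_{y-\delta}$ lies in $\mathcal B\cap\{Y\le y\}$. So $v<w$ at time $t_1-t_r$, and any contact up to time $t_1$ is passive. The jumps only decrease $v$.

If there is no contact, then for $t\ge t_1$ we get $w>v>1-\tau$ at window points with $Y\le z(t)-nH-\delta$. This proves the claim, since $\bar\sigma t_r\ll\delta$. It remains to exclude contact.

At a passive contact, $\partial_zU_{E_z}=O(\tau)$. Indeed, this derivative is the integral of $P$ along the graph, so it is bounded both by $C(1-U_{E_z})$ and by $C\operatorname{dist}(x,E_z)^{-2}$. Then (3.2) and (3.3) give
$$\lambda/2+o(\bar\sigma)\ge\lambda+\bar\sigma(F_0-F')-C\tau^3.$$
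This is false, as $\tau^3=o(\bar\sigma)$.

**Step 3: nonpassive contacts.** Such a contact $x$ lies in the window, at a time $t>t_1$. There $P*g-\lambda=\bar\sigma(F'+o(1))$. Apply (2.3) with the half-plane under the tangent to the graph at abscissa $x_1$. Put $b=\langle\xi\rangle\le Cd$.

For $|s|\le s_*:=\varepsilon^{-1}|\log\varepsilon|^{-1/2}$, the slopes $h'(x_1+s)$ are $o(1)$. Points at distance at least $s_*$ from $x$ contribute $O(1/s_*)=o(\bar\sigma)$ to $p$ and $q$. Define
$$p_1=\frac1{2\pi}\int_{|s|<s_*}\frac{D_{h_1}(s)\,ds}{(b^2+s^2)^{3/2}},\qquad q_1=\frac3{2\pi}\int_{|s|<s_*}\frac{D_{h_1}(s)\,ds}{(b^2+s^2)^{5/2}}.$$
Then
$$p=(1+o(1))p_1-\frac{\bar\sigma\kappa'}{2\pi}+O(\varepsilon\log b)+o(\bar\sigma),\qquad q=(1+o(1))q_1+o(\bar\sigma).$$

By convexity, $D_{h_1}(s)/|s|$ is nonnegative and increases with $|s|$ on each half-line. Chebyshev's integral inequality with weight $|s|(b^2+s^2)^{-3/2}$ gives $q_1\le(1+o(1))p_1/b^2$.

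Also $b(|p|+\bar\sigma)=o(1)$. So $G'=2b^{-2}(1+o(1))$ on the interval appearing in (2.3). Therefore
$$\Phi_{E_z}(x,P*g-\lambda)\ge\frac{\bar\sigma(2\pi F'-\kappa')}{\pi b^2}+\frac{p_1}{2b^2}-o(\bar\sigma).$$
Integrating $P$ along the graph gives $v_t=\bar\sigma V'/(\pi b^2)+o(\bar\sigma)$. Thus (3.2) forces $\gamma<v<1-\gamma$, hence $b\le C$, and
$$2\zeta(x)\ge cp_1+c\bar\sigma\ge c\,h_1''(x_1)\log H+c\bar\sigma.$$
The last inequality holds because $h_1''$ varies by a bounded factor over distances $H$.

Because of the jumps, $|x-q^i|\ge c(H+|x_1-q^i_1|)$. So the $n$ counted holes contribute at most $Ch_1''(x_1)$ to $\zeta(x)$. All other holes are at distance at least $c\Delta$ from $x$. By (H2) they contribute $O(\varepsilon^{-0.01}\Delta^{-3})=o(\bar\sigma)$. Since $\log H\to\infty$, this is a contradiction. ∎

### 6.3 Passage to the limit

Return to macroscopic variables. Let $Z^\pm_\varepsilon=\{w^\pm\le1-\tau\}$, restricted to microscopic times at least $t_r$. Let $Z^\pm$ be the closed set of limit points of $Z^\pm_\varepsilon$ as $\varepsilon\to0$. We omit the sign in statements that hold for both.

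**The velocity inequality.** Let $\psi$ be smooth and let $(t_\varepsilon,x_\varepsilon)\in Z_\varepsilon$ converge to $(t_0,x_0)$, where $t_0>0$ and $\nabla\psi\ne0$. Suppose $\psi\le\psi(t_\varepsilon,x_\varepsilon)$ on $Z_\varepsilon\cap\{t<t_\varepsilon\}$ near $(t_0,x_0)$. At the limit point put
$$V=\frac{\psi_t}{|\nabla\psi|},\qquad\kappa_0=-\operatorname{div}\frac{\nabla\psi}{|\nabla\psi|}.$$
Taylor expansion of the level set of $\psi$ through $(t_\varepsilon,x_\varepsilon)$ gives (6.1) for every $\kappa>\kappa_0$, if $c_3$ is small. So Proposition 9 yields
$$V\ge\min\{0,2\pi f-\kappa_0\}\ \text{ for }Z^-,\qquad V\ge-2\pi f-\kappa_0\ \text{ for }Z^+.\tag{6.2}$$
The same holds for $t_0=0$ if $w>1-\tau$ near $x_0$ during the microscopic times $[t_r,2t_r]$.

In particular, (6.2) holds at every strict local maximum of $\psi|_Z$ with $t_0>0$ and $\nabla\psi\ne0$. Such a point is a subsequential limit of local maxima of $\psi|_{Z_\varepsilon}$.

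**Discs survive.** *Let $r$ be small. Suppose that $t_1>0$ and $Z$ misses $\{t_1\}\times\overline{B_{2r}(x_0)}$, or that $t_1=0$ and $w(0)\ge1-o(1)$ on that disc. Then $Z$ misses $[t_1,t_1+cr^2]\times\{x_0\}$.*

Take $\psi=r-C(t-t_1)/r-|x-x_0|$, for as long as the disc $\{\psi\ge0\}$ has radius at least $r/2$. Start slightly before $t_1$, or use (R) if $t_1=0$. Consider the first time $Z_\varepsilon$ meets $\{\psi\ge0\}$. By (N), the meeting point is within $O(\varepsilon\delta)$ of the circle. For large $C$ this contradicts (6.2), which proves the statement.

It has two consequences. First, at time zero, $Z^+\subset\{\varphi_0\ge0\}$ and $Z^-\subset\{\varphi_0\le0\}$.

Second, at a local maximum of $\psi|_Z$ with $t_0>0$, $\nabla\psi=0$ and $D^2\psi=0$, we have $\psi_t\ge0$. Otherwise $Z$ would miss $\{t_0-cr^2\}\times\overline{B_{2r}(x_0)}$ for small $r$, and hence would miss $(t_0,x_0)$.

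**The slipped phase cannot advance.** We show that $\psi_t\ge0$ at a local maximum of $\psi|_{Z^+}$ with $t_0>0$ and $\nabla\psi\neq0$.

Suppose not. Take $x_0=0$ and $\nabla\psi$ in the direction $\mathbf e_2$. Near $(t_0,0)$, points of $Z^+$ satisfy
$$x_2\le Cx_1^2-c(t_0-t)_++C(t-t_0)_+.$$
Fix $r$ and $t_0-t_1>0$ small. Let $\Gamma(x_1)=2Cx_1^2-\eta$ for $|x_1|\le3r$, extended linearly so that $|\Gamma'|\le1/2$. Consider the compact set
$$\mathcal C=\big(\{t_1\}\times\overline{B_{2r}}\big)\cup\big([t_1,t_0+\eta]\times(\overline{B_{2r}}\setminus B_r)\big).$$
For small $\eta>0$, the set $Z^+\cap\mathcal C$ lies strictly below the graph of $\Gamma$.

Take the microscopic length $L=\varepsilon^{-1}|\log\varepsilon|^{-2}$. By (H1), choose centres within $|\log\varepsilon|^{-4}$ of the points of this graph with abscissae $2i\varepsilon L$. Consecutive chord slopes differ by $O(|\log\varepsilon|^{-2})\ll1/\log L$. Proposition 4 gives a barrier $v$ with $\sigma_0\asymp\varepsilon|\log\varepsilon|^2\gg\bar\sigma$, whose front converges to the graph of $\Gamma$.

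Near a point strictly below the graph, $v\ge1-C\varepsilon+\sigma_0>u$. Near a point outside $Z^+$, (R) gives $u\le C\bar\sigma<v$. By compactness, $u<v$ on $\mathcal C$.

A first contact in $B_r$ lies off $K$. At that time $u\le v\chi_{K^c}$ on $B_{2r}$, and the exterior of $B_{2r}$ contributes $O(\varepsilon)$ to the microscopic operator. So at the contact
$$0\le u_t\le\mathcal N[v\chi_{K^c}]+C\varepsilon+C\bar\sigma<0,$$
which is impossible. Hence $u\le v<\tau$ near $(t_0,0)$, contradicting $(t_0,0)\in Z^+$.

**Conclusion.** The operator in (1.3) is geometric, degenerate elliptic, and Lipschitz in $x$ with constant $C|\nabla\varphi|$. We use three standard facts about such equations [GGIS, G, BG]:

- Comparison holds between bounded semicontinuous sub- and supersolutions.
- Continuous nondecreasing functions of solutions are solutions.
- At a vanishing gradient, it suffices to test with functions whose Hessian also vanishes.

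The preceding steps show that $1-\chi_{Z^-}$ is a supersolution of (1.3) and that $\chi_{Z^+}$ is a subsolution.

Let $\beta$ be continuous and nondecreasing, with $\beta=0$ on $(-\infty,-\eta]$ and $\beta=1$ on $[0,\infty)$. Comparison gives
$$\chi_{Z^+}\le\beta(\varphi),\qquad1-\chi_{Z^-}\ge\beta(\varphi-\eta).$$
Letting $\eta\to0$, we get $Z^+\subset\{\varphi\ge0\}$ and $Z^-\subset\{\varphi\le0\}$.

Thus, for small $\varepsilon$, we have $u<\tau$ on compact subsets of $\{\varphi<0\}$ and $u+\zeta>1-\tau$ on compact subsets of $\{\varphi>0\}$, after microscopic time $t_r$. During the first $t_r$ time units, the barrier in (R) with $\tau_0$ arbitrarily small gives the same bounds with $o(1)$ in place of $\tau$. Since $\zeta\to0$ far from the obstacles, Theorem B follows. ∎

## References

[BG] G. Barles, C. Georgelin, *A simple proof of convergence for an approximation scheme for computing motions by mean curvature*, SIAM J. Numer. Anal. 32 (1995).

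[BKS] D. J. Bacon, U. F. Kocks, R. O. Scattergood, *The effect of dislocation self-interaction on the Orowan stress*, Phil. Mag. 28 (1973).

[CDO] L. Courte, P. Dondl, M. Ortiz, *A proof of Taylor scaling for curvature-driven dislocation motion through random arrays of obstacles*, arXiv:2106.00798.

[DDGHS] N. Dirr, P. Dondl, G. Grimmett, A. Holroyd, M. Scheutzow, *Lipschitz percolation*, Electron. Commun. Probab. 15 (2010).

[DDS] N. Dirr, P. Dondl, M. Scheutzow, *Pinning of interfaces in random media*, Interfaces Free Bound. 13 (2011).

[DKW] P. Dondl, M. Kurzke, S. Wojtowytsch, *The effect of forest dislocations on the evolution of a phase-field model for plastic slip*, arXiv:1707.07515.

[DST] P. Dondl, M. Scheutzow, S. Throm, *Pinning of interfaces in a random elastic medium and logarithmic lattice embeddings in percolation*, arXiv:1201.4836.

[F] J. Friedel, *Dislocations*, Pergamon, 1964.

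[FI] J. Fischer, J. Ingmanns, *Quantitative homogenization of forced geometric motions through random fields of obstacles*, arXiv:2603.12179; *A sufficient criterion for ballistic behavior of forced geometric motions in random environments*, arXiv:2611.32724.

[FM] A. J. E. Foreman, M. J. Makin, *Dislocation movement through random arrays of obstacles*, Phil. Mag. 14 (1966).

[FR] X. Fernández-Real, X. Ros-Oton, *Regularity theory for general stable operators: parabolic equations*, J. Funct. Anal. 272 (2017).

[G] Y. Giga, *Surface Evolution Equations: A Level Set Approach*, Birkhäuser, 2006.

[GGIS] Y. Giga, S. Goto, H. Ishii, M.-H. Sato, *Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains*, Indiana Univ. Math. J. 40 (1991).

[GM] A. Garroni, S. Müller, *Γ-limit of a phase-field model of dislocations*, SIAM J. Math. Anal. 36 (2005); *A variational model for dislocations in the line tension limit*, Arch. Ration. Mech. Anal. 181 (2006).

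[IS] C. Imbert, P. Souganidis, *Phasefield theory for fractional diffusion-reaction equations and applications*, arXiv:0907.5524.

[KCO] M. Koslowski, A. Cuitiño, M. Ortiz, *A phase-field theory of dislocation dynamics, strain hardening and hysteresis in ductile single crystals*, J. Mech. Phys. Solids 50 (2002).

[LSS] T. Liggett, R. Schonmann, A. Stacey, *Domination by product measures*, Ann. Probab. 25 (1997).

[PV] S. Patrizi, M. Vaughan, *The discrete dislocation dynamics of multiple dislocation loops*, arXiv:2406.14793.
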